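\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}
\renewcommand\geq{\geqslant}
\renewcommand\leq{\leqslant}
\renewcommand\P{\mathbb P}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\ah{\widehat{\alpha}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Planar point configurations with differences of initial degrees equal to three}
\author{Claude}
\date{Autonomous unpublished manuscript}
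\maketitle

\begin{abstract}
Let $Z$ be a finite subset of the projective plane and let $\alpha(mZ)$ be the initial degree of the $m$-th symbolic power of its ideal. We prove that $Z$ lies on a cubic if the first $151$ differences of the sequence $\alpha(mZ)$ are equal to $3$, and that $150$ differences do not suffice. This settles the case left open by Dumnicki, Szemberg and Tutaj-Gasi\'nska. We also show that the least Waldschmidt constant of a planar point set which exceeds $3$ is $487/162$.
\end{abstract}

\section{Introduction}
For a non-empty finite set $Z\subset\P^2$, let $\alpha(mZ)$ be the least degree of a curve with multiplicity at least $m$ at every point of $Z$. This is the initial degree of the symbolic power $I(Z)^{(m)}$. We put
$$\alpha_{m,n}(Z)=\alpha(mZ)-\alpha(nZ),\qquad \ah(Z)=\lim_{m\to\infty}\frac{\alpha(mZ)}{m}=\inf_{m\geq1}\frac{\alpha(mZ)}{m}.$$
The number $\ah(Z)$ is the Waldschmidt constant of $Z$.

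Slow growth of $\alpha(mZ)$ forces the points into special position. Bocci and Chiantini \cite{BC} classified the sets with $\alpha_{2,1}(Z)=1$. Dumnicki, Szemberg and Tutaj-Gasi\'nska \cite{DST} then asked whether
\begin{equation}\label{eq:equal}
\alpha_{2,1}(Z)=\dots=\alpha_{k+1,k}(Z)=d
\end{equation}
implies $\alpha(Z)=d$. Their main theorem says that it does for $d=1$, $k\geq2$ and for $d=2$, $k\geq4$, and that these bounds are sharp. They observed that no $k$ works for $d\geq4$. For $d=3$ they expected a positive answer. We confirm this and find the exact bound.

\begin{theoremA}
If
$$\alpha_{2,1}(Z)=\dots=\alpha_{k+1,k}(Z)=3$$
and $k\geq151$, then $Z$ is contained in a cubic and $\alpha(Z)=3$. The bound is sharp: there is a set of ten points with $\alpha(mZ)=3m+1$ for $m=1,\dots,151$.
\end{theoremA}

The case $d=2$ has been revisited by means of Waldschmidt constants. Sets with $\ah(Z)<9/4$ were classified in \cite{DST2}, and sets with $\ah(Z)<5/2$ by Farnik et al.\ \cite{F}; see also \cite{HLL}. For $d=3$ one has to control Waldschmidt constants slightly larger than $3$. This is done in our second result.

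\begin{theoremB}
For every finite set $Z\subset\P^2$ exactly one of the following holds:
\begin{itemize}
\item[a)] $\alpha(mZ)\leq3m$ for some $m\leq11$;
\item[b)] $Z$ consists of ten points and $\ah(Z)=3+\frac1{162}$;
\item[c)] $\ah(Z)>3+\frac1{152}$.
\end{itemize}
Case {\rm b)} occurs, and the number $11$ in {\rm a)} cannot be lowered.
\end{theoremB}

These statements are proved in Theorems \ref{thm:gap} and \ref{thm:three}, and their sharpness in Examples \ref{ex:twelve} and \ref{ex:eleven}. If a) and c) both fail, we find nine points of $Z$ whose blow-up has nef anticanonical class. A Zariski decomposition then shows that they are the base points of a Halphen pencil of index $12$, and that $Z$ has just one more point. The use of Zariski decompositions to study anticanonical classes of rational surfaces goes back to Sakai \cite{Sak}.

\begin{remark*}
For $d=2$ the four equal differences may sit anywhere in the sequence \cite[Theorem B]{F}. For $d=3$ they must come at the beginning, because \cite[Proposition 4.2]{DST2} gives a set with initial degrees $4,6,9,12,\dots$. That set has $\alpha_{2,1}=2$, so it does not decide the question about \eqref{eq:equal}. Corollary \ref{cor:anywhere} says what survives for runs in an arbitrary position.
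\end{remark*}

The ground field is algebraically closed and has characteristic zero.

\section{Initial degrees and blow-ups}
For a finite set $Y\subset\P^2$, let $X_Y$ be the blow-up of the plane at $Y$. Let $H$ be the class of a line, $E_p$ the exceptional curve over $p$, and $K_Y=-3H+\sum E_p$ the canonical class. We write $\deg D=H\cdot D$, and we denote a curve and its strict transform by the same letter. Thus $\alpha(mZ)\leq3m+c$ if and only if $cH-mK_Z$ is effective. Consequently, if $Y\subset Z$ and $\Theta\neq0$ is nef on $X_Y$, then
\begin{equation}\label{eq:nef}
\ah(Z)\geq3+\frac{K_Y\cdot\Theta}{\deg\Theta}.
\end{equation}
By adjunction, every irreducible curve $C\subset X_Y$ satisfies
\begin{equation}\label{eq:adj}
C^2\geq-2-K_Y\cdot C.
\end{equation}
By Riemann--Roch, if $\chi(D)=1+\frac12D\cdot(D-K_Y)$ is positive, then $D$ or $K_Y-D$ is effective. We also use the inequality of Esnault and Viehweg \cite{EV}, due to Chudnovsky \cite{Chu} for $m=1$:
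\begin{equation}\label{eq:EV}
\alpha(mZ)+1\leq(m+1)\,\ah(Z)\qquad\text{for all }m\geq1.
\end{equation}

We call $Z$ \emph{tame} if $\alpha(mZ)\leq3m$ for some $1\leq m\leq11$.

In this section we assume that $\ah(Z)<3+\eps$, where $\eps=\frac1{75}$. We fix an effective plane $\Q$-divisor $\Delta$ of degree $3+\eps$ with multiplicity at least $1$ at all points of $Z$. For $Y\subset Z$, its pull-back minus $\sum_{p\in Y}E_p$ is an effective $\Q$-divisor of class $\eps H-K_Y$.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[i)] An irreducible plane curve $C$ of degree $d$ with $k=K_Z\cdot C\geq1$ has coefficient at least $(k-\eps d)/(k+2)$ in $\Delta$.
\item[ii)] Let $D,R$ be effective plane $\Q$-divisors with $\Delta\geq D-R$ and $\deg D=3$. If $nD$ is integral and $\eps+\deg R<1/n$, then $\alpha(nZ)\leq3n$.
\end{itemize}
\end{lemma}
\begin{proof}
i) If $a$ is the coefficient, then $\eps d-k\geq aC^2\geq-a(k+2)$.

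ii) The divisor $\Delta+R-D$ is effective of degree less than $1/n$. Hence $\mult_pD>1-1/n$ for $p\in Z$, and so $\mult_p(nD)\geq n$.
\end{proof}

\begin{corollary}\label{cor:eight}
If $Z$ is not tame, then the irreducible plane curves $C$ with $\deg C\leq4$ and $K_Z\cdot C\geq1$ have total degree at most $8$.
\end{corollary}
\begin{proof}
Each of them has coefficient at least $(1-4\eps)/3$ in $\Delta$, so their sum $G$ has degree at most $9$. If $\deg G=9$, apply Lemma \ref{lem:basic} ii) with $D=\frac13G$, $R=\frac{4\eps}3G$ and $n=3$.
\end{proof}

\begin{lemma}\label{lem:quartic}
If $\ah(Z)<3+\frac1{75}$ and $Z$ is not tame, then $\alpha(Z)\leq4$.
\end{lemma}
\begin{proof}
Otherwise $Z$ contains a set $Y$ of $15$ points lying on no quartic. The ideal of $Y$ is $5$-regular, so $A=5H-\sum_{p\in Y} E_p$ is nef. Let $C$ be an irreducible plane curve of degree $d$ and put $u=A\cdot C$. Then $K_Y\cdot C=2d-u$, and Cauchy--Schwarz gives $C^2\leq d^2-(5d-u)^2/15$. By \eqref{eq:adj},
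$$(5d-u)^2\leq15(d^2+2d+2-u).$$
If $u\geq1$, this yields $5d-u<4(d+1)$, so $d\leq4u$. If $u=0$, it yields $d\leq3$. Since $Y$ lies on no quartic, no conic contains $10$ of its points and no cubic contains $13$. So $u=0$ only for lines through five points of $Y$. Let $L_1,\dots,L_j$ be these lines. For the same reason any two of them meet in $Y$ and no three are concurrent.

Since $A\cdot(\eps H-K_Y)=5\eps$, we have $\Delta=\sum a_iL_i+\Delta'$ with $\Delta'$ effective and $\deg\Delta'\leq20\eps=\frac4{15}$. In particular the lines cover $Y$. Thus $5j-\binom j2=15$, and $j$ is $5$ or $6$. If $j=5$, each line has a point of $Y$ lying on no other line. Then all $a_i\geq\frac{11}{15}$, and $\deg\Delta$ is too large. If $j=6$, then $a_i\geq(2-\eps)/4$, and Lemma \ref{lem:basic} ii) with $D=\frac12\sum L_i$ gives $\alpha(2Z)\leq6$. This is a contradiction.
\end{proof}

\section{Nine points with nef anticanonical class}
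One configuration needs separate treatment, and we deal with it first.

\begin{lemma}\label{lem:star}
Let $L_1,\dots,L_5$ be lines, no three of them concurrent. Suppose that $Z$ contains the set $\Sigma$ of the ten points $p_{ij}=L_i\cap L_j$ and a point $Q$ outside the lines. Then $Z$ is tame or $\ah(Z)\geq3+\frac1{100}$.
\end{lemma}
\begin{proof}
Suppose that neither conclusion holds. We work on the blow-up of $\Sigma\cup\{Q\}$, with canonical class $K$, and put $E_\Sigma=\sum_{p\in\Sigma}E_p$ and $\Lambda=\sum L_i$. A line through $Q$ contains at most two points of $\Sigma$. Call it a \emph{diagonal} if it contains two. The $L_i$ are disjoint $(-3)$-curves. The diagonals are disjoint $(-2)$-curves, and each of them meets exactly one $L_i$. Let $s_i$ be the number of diagonals meeting $L_i$, and let $s=\sum s_i\leq5$.

The three diagonals of a complete quadrilateral are not concurrent, so $s_i\leq2$. Suppose that $s_5=2$, with diagonals $p_{12}p_{34}$ and $p_{13}p_{24}$, say. Any further diagonal either contains $p_{14}$ and meets $L_2$ or $L_3$, or contains $p_{23}$ and meets $L_1$ or $L_4$. Hence at most one $s_i$ equals $2$, and in that event $s\leq4$.

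Let $D$ be the divisor in which $L_i$ has coefficient $a_i=2/(6-s_i)$ and the diagonals meeting $L_i$ have coefficient $a_i/2$. By the above,
$$\tfrac13\leq a_i\leq\tfrac12,\qquad 2-\textstyle\sum a_i\geq\frac{9-2s}{30}.$$

\textbf{Case $s=5$.} All $s_i$ equal $1$, so $\deg D=3$ and $5D$ is integral. Let $a,c$ be the coefficients in $\Delta$ of $L_i$ and of its diagonal. Intersecting with these two curves gives $\eps-1\geq c-3a$ and $\eps\geq a-2c$. Thus $a\geq(2-3\eps)/5$ and $c\geq(1-4\eps)/5$. Lemma \ref{lem:basic} ii) applies with $\deg R=7\eps$, and $Z$ is tame.

\textbf{Case $1\leq s\leq4$.} Let $f=H-E_Q$ be a general line through $Q$, and let $\Pi$ be the sum of the $10-s$ lines joining $Q$ to $\Sigma$. Put
$$\Theta=(4H-E_\Sigma-2E_Q)-\tfrac s6(f+D)\equiv\tfrac25\Lambda+\tfrac15\Pi+\tfrac s{30}f-\tfrac s6D.$$
The divisor on the right is effective. The class $\Theta$ is orthogonal to the $L_i$ and to the diagonals. For the other lines $\ell$ of $\Pi$ we have $\Theta\cdot\ell\geq1-\frac s6\cdot\frac32\geq0$, and $\Theta\cdot f=2-\frac s6\sum a_i>0$. So $\Theta$ is nef. Moreover $K\cdot\Theta=\frac s6(2-\sum a_i)$ and $\deg\Theta\leq4-\frac s6\cdot\frac83$. By \eqref{eq:nef},
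$$\ah(Z)-3\geq\frac{s(9-2s)}{80(9-s)}\geq\frac1{100}.$$

\textbf{Case $s=0$.} Counting conditions, we find a quintic through $\Sigma$ with multiplicity at least $4$ at $Q$. Five lines through $Q$ do not cover $\Sigma$. So the quintic consists of $5-e$ lines through $Q$ and an irreducible curve $C$ of degree $e$ with multiplicity $e-1$ at $Q$. The curve $C$ is smooth away from $Q$ and contains $u\geq5+e$ points of $\Sigma$. It is therefore none of the $L_i$, and $C\cdot\Lambda\geq0$ gives $2u\leq5e$. Hence $(e,u)$ is $(4,9)$, $(4,10)$ or $(5,10)$. The pair $(4,10)$ is excluded by Corollary \ref{cor:eight}, applied to $C,L_1,\dots,L_5$. In the other two cases put $\Theta=12H-3E_\Sigma-7E_Q$. Then
$$5\Theta=3\Lambda+9(5H-E_\Sigma-4E_Q)+E_Q,$$
and $\Theta$ is non-negative on $C$, on the $L_i$, on lines through $Q$ and on exceptional curves. So $\Theta$ is nef, and \eqref{eq:nef} gives $\ah(Z)\geq3+\frac1{12}$.

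In each case we have reached a contradiction.
\end{proof}

\begin{proposition}\label{prop:nine}
If $\ah(Z)<3+\frac1{100}$ and $Z$ is not tame, then there is a set $W\subset Z$ of nine points such that $-K_W$ is nef.
\end{proposition}
\begin{proof}
Call an irreducible plane curve $C$ \emph{heavy} for a set $Y$ if $\deg C\leq3$ and $K_Y\cdot C>0$. Any nine points $W$ lie on a cubic, so $-K_W$ is nef if and only if $W$ has no heavy curve.

Suppose that the assertion fails. Then every subset of $Z$ with at least nine points has a heavy curve, and no irreducible cubic has nine points of $Z$ in its smooth locus. So a cubic which is heavy for $Y\subset Z$ is singular at a point of $Y$, contains exactly eight more, and has $K_Y\cdot C=1$. In particular, heavy curves are smooth and rational on $X_Y$.

Choose $Y\subset Z$ minimal with $\alpha(2Y)\geq7$. Say that two heavy curves for $Y$ are \emph{linked} if they share a point of $Y$ at which both are smooth.

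\textbf{Step 1: there is a linked pair.} The set $Y$ lies on no cubic, so it has a subset $Y_0$ of ten points lying on no cubic. A heavy curve for $Y_0$ is a line with exactly four, a conic with exactly seven, or a singular cubic with exactly nine points of $Y_0$. If there were only one such curve, deleting one of its points would leave nine points without a heavy curve. So there are two. They are linked: for two lines because $Y_0$ does not lie on three lines, and in the other cases by counting points.

\textbf{Step 2: all heavy curves for $Y$ have $K_Y\cdot C=1$, and any two share a point of $Y$.} Let $A,B$ be linked at $p$, and put $Y'=Y\setminus\{p\}$. By minimality there is $\Gamma\in|-2K_{Y'}|$, and $\mult_p\Gamma\leq1$. On $X_{Y'}$ we have $\Gamma\cdot A\leq0$ and $\Gamma\cdot B\leq0$. If $\Gamma$ met $A$, it would contain $A$, hence meet $B$, hence contain $B$, and so be singular at $p$. Thus $\Gamma$ is disjoint from $A$. This shows that $K_Y\cdot A=1$.

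A heavy curve $C$ not passing through $p$ is a component of $\Gamma$, so it is disjoint from $A$ on $X_{Y'}$. This means that
$$\deg A\cdot\deg C=\sum_{q\in Y}\mult_qA\cdot\mult_qC.$$
Singular points contribute at most $2$ to the sum if one of the curves is a cubic, and at most $4$ if both are. So $C$ is linked to $A$.

Hence every member of a linked pair has canonical degree $1$ and shares a point of $Y$ with every heavy curve. With $A,B,p$ fixed, a heavy curve $C\neq A$ which is not linked to $A$ must be a cubic singular at $p$. Such cubics have canonical degree $1$ and share the point $p$. Step 2 follows.

\textbf{Step 3: counting heavy curves.} Let $|Y|=9+r$, and let $G$ be the sum of the $j$ heavy curves for $Y$. They are $(-3)$-curves on $X_Y$; let $e\geq0$ be the sum of their pairwise intersection numbers. Corollary \ref{cor:eight} gives $\deg G\leq8$. So neither $-2K_Y-G$ nor $3K_Y+G$ is effective, and
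$$0\geq\chi(-2K_Y-G)=1-3r+j+e.$$
On the other hand,
\begin{equation}\label{eq:cover}
\text{no set of at most $r$ points of $Y$ meets all heavy curves,}
\end{equation}
since its complement would have no heavy curve. Grouping the curves in pairs, we get $j\geq2r+1$. This leaves $(r,j)=(3,7)$, $(3,8)$, and $(2,5)$ with $e=0$. In each case some heavy curve is a line $L$, and $L$ contains exactly four points of $Y$. If $j=2r+1$, then by \eqref{eq:cover} no point of $Y$ lies on three heavy curves. This excludes $j=7$, as $L$ would need six points.

If $j=8$, all heavy curves are lines, and some three pass through a point of $L\cap Y$. By \eqref{eq:cover} no three of the other five are concurrent. So the only points of $Y$ on these five lines are their ten double points. A sixth heavy line would meet their union only in double points, which is impossible because $5$ is odd.

So $j=5$. The line $L$ shares exactly one point $q\in Y$ with each other heavy curve $C$. Since $e=0$, we have $\deg C=\mult_qC$, and $C$ is a line. Thus $Y$ consists of the ten double points of five lines and one point outside the lines. This contradicts Lemma \ref{lem:star}.
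\end{proof}

\section{Reduction to a Halphen pencil}
In this section $Z$ is not tame and $\ah(Z)\leq3+t$, where $t=\frac1{152}$. Choose $W$ as in Proposition \ref{prop:nine}, and put $S=X_W$, $F=-K_W$ and $T=Z\setminus W$. The set $T$ is non-empty, and we regard it as a subset of $S$. An irreducible curve $C\subset S$ is \emph{vertical} if $F\cdot C=0$. Vertical curves have positive degree. The lattice $F^\perp$ has rank $9$ and is negative semidefinite with radical $\Z F$.

Suppose that some $|nF|$ has positive dimension, and take $n$ minimal. The moving part is nef and lies in $F^\perp$, so it is a multiple of $F$. Hence $|nF|$ is a pencil without base points, and $S$ is a \emph{Halphen surface of index $n$}. The pencil is a relatively minimal elliptic fibration. It has no multiple member if $n=1$, and exactly one, $n\Gamma$ with $\Gamma\in|F|$, if $n\geq2$ \cite[Proposition 2.2]{CD}. By the \emph{fibres} of $S$ we mean the members of the pencil, with $n\Gamma$ replaced by $\Gamma$. If no $|nF|$ moves, the only fibre is by definition the unique member of $|F|$.

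Distinct fibres are disjoint, and a vertical curve meeting a fibre is one of its components. A connected union of vertical curves which does not contain the support of a fibre is negative definite. So it is an ADE configuration of at most eight $(-2)$-curves.

We use Kodaira's classification of fibres \cite[V.7]{BHPV}. A fibre of type $II^*$ is written as
\begin{equation}\label{eq:fibre}
G=\sum m_iC_i=C_1+2C_2+3C_3+4C_4+5C_5+6C_6+4C_7+2C_8+3C_9,
\end{equation}
where $C_1,\dots,C_8$ form a chain and $C_9$ meets $C_6$. The curves $C_2,\dots,C_9$ form an $\mathsf E_8$ configuration.

\begin{lemma}\label{lem:key}
There is an effective $\Q$-divisor $v$ on $S$ with vertical components such that, for all real numbers $\gamma_p\geq0$,
\begin{equation}\label{eq:key}
300\sum_{p\in T}\gamma_p\leq919+v^2-2\deg v+\sum_{p\in T}\left(\gamma_p^2+2\gamma_p\mult_pv\right).
\end{equation}
\end{lemma}
\begin{proof}
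The class $tH-K_Z$ is pseudoeffective, so it has a Zariski decomposition $P+N$ \cite{Fuj}. Here $P$ is nef, $N$ is effective, and $P$ is orthogonal to all components of $N$. Let $U$ be the part of $N$ formed by the curves which meet the pull-back of $F$ positively. Put $M=P+U$ and $y=\deg M\geq\deg U$.

Since $F\cdot(P+N)=3t$, the coefficients of $U$ add up to at most $3t$. Let $C$ be a component of $U$ with coefficient $a$, degree $d$ and $C^2=-b$. By \eqref{eq:adj},
$$td+2-b\geq(tH-K_Z)\cdot C=N\cdot C\geq-ab,$$
so $b\leq(2+td)/(1-3t)$. Summing over the components of $U$, we obtain
$$-M^2\leq-U^2\leq\sum a^2b\leq\frac{3t}{1-3t}\sum a(2+td)\leq\frac{3t^2(6+y)}{1-3t}.$$

Let $V$ be the image of $N-U$ in $S$. Identifying classes on $S$ with their pull-backs, we have
$$M=F+tH-V-\sum_{p\in T}\nu_pE_p,\qquad \nu_p\geq1-\mult_pV,\qquad y=3+t-\deg V.$$
Therefore $M^2=2ty-t^2+V^2-\sum\nu_p^2$, and
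$$-V^2+\sum\nu_p^2\leq2ty-t^2+\frac{3t^2(6+y)}{1-3t}\leq\frac y{75}+17.4\,t^2.$$
Multiply by $150^2$ and put $v=150V$. This gives
$$-v^2+\sum(150\nu_p)^2\leq919-2\deg v.$$
Finally, $(150\nu_p)^2\geq300\gamma_p\nu_p-\gamma_p^2\geq300\gamma_p-2\gamma_p\mult_pv-\gamma_p^2$.
\end{proof}

The next lemma bounds the right hand side of \eqref{eq:key}.

\begin{lemma}\label{lem:ade}
Let $v\geq0$ be supported on a connected ADE configuration of vertical curves, let $p\in S$, and put
$$b(\gamma)=v^2-2\deg v+\gamma^2+2\gamma\mult_pv.$$
Then
\begin{itemize}
\item[i)] $b(\frac72\theta)\leq118\,\theta^2$ for $0\leq\theta\leq1$;
\item[ii)] $b(\frac{24}7)\leq104$;
\item[iii)] $b(\frac{33}{10})\leq66$, provided that the configuration has type $\mathsf A$ or $\mathsf D$, or that it lies in the part $C_2\cup\dots\cup C_9$ of a fibre \eqref{eq:fibre} and $p$ is a node of this part other than $C_5\cap C_6$.
\end{itemize}
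\end{lemma}
\begin{proof}
Embed the diagram in $\mathsf A_8$, $\mathsf D_8$ or $\mathsf E_8$. Then $v$ becomes a non-negative combination $\sum v_i\alpha_i$ of simple roots with $\|v\|^2=-v^2$, and $\mult_pv\leq v_i+v_j$ for some edge $ij$. Let $\omega$ be the sum of the fundamental weights at $i$ and $j$, and let $\varrho$ be the sum of all fundamental weights. We have $\mult_pv\leq\langle\omega,v\rangle$ and $\deg v\geq\langle\varrho,v\rangle\geq0$. Completing the square gives
\begin{equation}\label{eq:square}
b(\gamma)\leq\gamma^2+\|\gamma\omega-s\varrho\|^2\qquad\text{for }\gamma\geq0,\ 0\leq s\leq1.
\end{equation}
The inverse Cartan matrices give the following values.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|l|}
\hline
& $\|\varrho\|^2$ & $(\|\omega\|^2,\langle\omega,\varrho\rangle)$\\
\hline
$\mathsf A_8$ & $60$ & $(4,11)$, $(\frac{56}9,16)$, $(\frac{68}9,19)$, $(8,20)$\\
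$\mathsf D_8$ & $140$ & $(5,20)^\dagger$, $(9,31)$, $(13,40)$, $(17,47)$, $(21,52)$, $(14,41)$\\
$\mathsf E_8$ & $620$ & $(14,86)^\dagger$, $(34,141)$, $(62,194)$, $(98,245)$, $(84,226)$, $(32,137)$, $(68,203)$\\
\hline
\end{tabular}
\end{center}
In the numbering of \eqref{eq:fibre}, the last row lists the edges $23,34,45,56,67,78,69$.

Take $s=\frac12$ for the entries marked $\dagger$ and $s=1$ for the others. Then $\|\frac72\omega-s\varrho\|^2\leq53$, with two exceptions: the value is $67$ for $(84,226)$ and $105.5$ for $(98,245)$. Using \eqref{eq:square} with $\frac72\theta$ and $s\theta$, we get i). Since $b$ is increasing for $\gamma\geq0$, part ii) has to be checked only for $(98,245)$, where $\|\frac{24}7\omega-\varrho\|^2=92$. Part iii) has to be checked only for $(84,226)$, where $\|\frac{33}{10}\omega-\varrho\|^2=43.16$.
\end{proof}

\begin{proposition}\label{prop:halphen}
The surface $S$ is a Halphen surface of index $12$ with a fibre of type $II^*$, and $T$ consists of the single point $C_5\cap C_6$ of this fibre.
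\end{proposition}
\begin{proof}
Let $v$ be as in Lemma \ref{lem:key}. A connected component of $v$ which contains no point with $\gamma_p>0$ contributes a non-positive amount to \eqref{eq:key}.

Suppose that some $p\in T$ lies on no fibre. Then the connected component of $v$ through $p$ is zero or of type ADE. Take $\gamma_p=\frac72$ and all other $\gamma_q=0$. Lemma \ref{lem:ade} i) gives $1050\leq919+118$, which is false.

So $T$ is covered by fibres $G_1,\dots,G_l$, each of which meets $T$. Write $G_j\sim n_jF$. Choose $p_j\in T\cap G_j$ such that $\mu_j=\mult_{p_j}G_j$ is minimal, and put
$$\kappa=\sum_{j=1}^l\frac{n_j}{\mu_j}.$$
If $n_j=1$, then $G_j$ is a plane cubic and $\mu_j\leq3$. If the index of $S$ is $n\geq2$, then $\Gamma$ has type $I_k$, so its points have multiplicity at most $2$. For the other fibres, the degree $3n$ is at least the sum of the coefficients, and Kodaira's list gives:
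\begin{center}
\begin{tabular}{|l||c|c|c|c|c|}
\hline
type & $I_k,II,III,IV,I_0^*$ & $I_k^*$ $(k\geq1)$ & $IV^*$ & $III^*$ & $II^*$\\
\hline
multiplicity at a point & $\leq3$ & $\leq4$ & $\leq5$ & $\leq7$ & $\leq11$\\
index $n$ & $\geq2$ & $\geq3$ & $\geq4$ & $\geq6$ & $\geq10$\\
\hline
\end{tabular}
\end{center}
These fibres therefore have $n_j/\mu_j\geq\frac23$. So if $l\geq2$, then either $\kappa\geq\frac23+\frac12=\frac76$, or the index is $1$ and all $\mu_j$ divide $6$.

Suppose that $\kappa\leq1$. Then the least common multiple $m$ of the $\mu_j$ is at most $11$. The plane curve $\sum(m/\mu_j)G_j$, together with $m(1-\kappa)$ cubics through $W$, has degree $3m$ and vanishes along $mZ$. As $Z$ is not tame, we conclude that $\kappa>1$.

Now take $0\leq\gamma_j\leq3n_j/\mu_j$ at the points $p_j$, and $\gamma_p=0$ elsewhere. Subtracting $\lambda G_j$ from $v$, with $\lambda\geq0$, changes the right hand side of \eqref{eq:key} by $2\lambda(3n_j-\gamma_j\mu_j)\geq0$. So we may assume that the support of $v$ contains none of the $G_j$. Then
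\begin{equation}\label{eq:key2}
300\sum\gamma_j\leq919+\sum b_j(\gamma_j),
\end{equation}
where $b_j$ is the function of Lemma \ref{lem:ade} for $p_j$ and the connected component of $v$ through it.

If $\kappa\geq\frac76$, we can choose $\gamma_j=\frac72\theta_j$ with $\sum\theta_j=1$, and we get $1050\leq919+118$ again. Hence $1<\kappa<\frac76$. This forces $l=1$. Since $\mu=\mu_1\leq11$, it also forces $n=n_1=\mu+1$ and $\mu\geq7$.

If $\mu=7$, take $\gamma_1=\frac{24}7$. Then \eqref{eq:key2} gives $\frac{7200}7\leq919+104$, which is false. So $G_1$ has type $II^*$ and $\mu\in\{9,10,11\}$.

If $\mu$ is $9$ or $10$, then $p_1$ is one of $C_4\cap C_5$, $C_6\cap C_9$, $C_6\cap C_7$. A proper connected subdiagram of $G_1$ containing $C_1$ has type $\mathsf A$ or $\mathsf D$, so Lemma \ref{lem:ade} iii) applies. With $\gamma_1=\frac{33}{10}$ we get $990\leq919+66$, which is false.

Thus $\mu=11$ and $n=12$. Every point of $T$ has multiplicity at least $11$ on $G_1$, and $C_5\cap C_6$ is the only such point.
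\end{proof}

\section{Configurations of ten points}
Call a set $Z=W\cup\{O\}$ of ten points \emph{critical} if $S=X_W$ is a Halphen surface of index $12$ with a fibre \eqref{eq:fibre} and $O=C_5\cap C_6$. In this section $Z$ is critical. The curves $C_i$ span $F^\perp$ over $\Q$, so the class of any other vertical curve is a multiple of $F$.

The lattice $\mathsf E_8$ is unimodular. Starting from an exceptional curve, and adding first a combination of $C_2,\dots,C_9$ and then a multiple of $F$, we obtain a unique class $\sigma\in\Pic S$ with
\begin{equation}\label{eq:sigma}
\sigma^2=-1,\qquad\sigma\cdot F=\sigma\cdot C_5=\sigma\cdot C_6=1,\qquad\sigma\cdot C_i=0\ \text{ for }i\neq1,5,6.
\end{equation}
From $\sigma\cdot G=12$ we get $\sigma\cdot C_1=1$. The class $\sigma$ is effective by Riemann--Roch. Write $\sigma\sim\sigma'+V$, where $\sigma'$ is irreducible with $F\cdot\sigma'=1$, and $V\geq0$ is vertical. Then $-1\leq\sigma'^2=-1-2\sigma\cdot V+V^2$ and $\sigma\cdot V\geq0$. So $V$ is a multiple of $F$ orthogonal to $\sigma$, that is, $V=0$. Thus $\sigma$ is a $(-1)$-curve.

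We call $Z$ \emph{extremal} if $O\in\sigma$ and $\deg C_1=7$.

Now pass to $X_Z$, and write $K=K_Z$ and $E=E_O$. From here on $F$ and $\sigma$ denote pull-backs, while $C_i$ and $G$ denote strict transforms. Then
$$K=E-F,\qquad G\sim12F-11E,\qquad K^2=-1.$$
Put $B=\sigma-E$. The classes $B,C_1,\dots,C_5$ form a chain with self-intersections $-2,-2,-2,-2,-2,-3$. The curves $C_9,C_6,C_7,C_8$ form a second chain, orthogonal to the first, with self-intersections $-2,-3,-2,-2$. Define
$$D=\tfrac1{13}(B+2C_1+3C_2+4C_3+5C_4+6C_5)+\tfrac1{11}(6C_6+4C_7+2C_8+3C_9)$$
and $\Theta=143(K+D)$. Then $\Theta$ is orthogonal to $B$ and to all $C_i$, and
$$K\cdot\Theta=1,\qquad\Theta^2=143,\qquad\Theta\cdot F=11,\qquad\Theta\cdot E=12.$$
Since $11K\sim F-G$, we also have
\begin{equation}\label{eq:theta}
\Theta\sim13F+11B+9C_1+7C_2+5C_3+3C_4+C_5.
\end{equation}
The orthogonal complement of $C_1,\dots,C_9$ is spanned by $F$ and $\Theta$. If a class has intersection numbers $f$ with $F$ and $j$ with $\Theta$, then its projection to this plane has square
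\begin{equation}\label{eq:proj}
f(2j-13f)/11.
\end{equation}

\begin{lemma}\label{lem:degree}
If $\deg C_1=7$, then $C_2,\dots,C_9$ are lines and $\deg\Theta=162$. Otherwise $\deg\Theta\leq147$.
\end{lemma}
\begin{proof}
Write $d_i=\deg C_i=1+x_i$. Since $\deg G=36$, we have $x_i\geq0$ and $\sum m_ix_i=6$. Let $A=(-C_i\cdot C_j)$, a positive definite matrix. Applying \eqref{eq:proj} to $H$ gives $6\deg\Theta-117=11(1+d^TA^{-1}d)$. The row sums of $11A^{-1}$ and its diagonal entries are
$$g=(25,39,42,34,15,15,21,16,13)\quad\text{and}\quad(9,14,15,12,5,6,10,8,7).$$
Hence $6\deg\Theta=348+q(x)$, where $q(x)=2g\cdot x+11x^TA^{-1}x$ is convex. Consider the vertices of the real simplex $x\geq0$, $\sum m_ix_i=6$. At the vertex with $x_1=6$ we have $q=624$, which gives $\deg\Theta=162$. At the other vertices $q\leq360$. An integral point with $x_1\neq6$ has $x_1\leq4$, so there $q\leq\frac23\cdot624+\frac13\cdot360=536$.
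\end{proof}

\begin{lemma}\label{lem:theta}
\begin{itemize}
\item[i)] If $O\in\sigma$, then $\Theta$ is nef, and no effective divisor $C$ has $1\leq\Theta\cdot C\leq10$.
\item[ii)] If $O\notin\sigma$, then $\Theta-4F$ is nef.
\end{itemize}
\end{lemma}
\begin{proof}
Let $C$ be an irreducible curve, $f=F\cdot C$ and $j=\Theta\cdot C$. If $f=0$, then $C$ is some $C_i$, or $E$, or a multiple of $F$. So $j=0$ or $j\geq11$. Assume now that $f\geq1$.

i) Here $B$ is an irreducible curve. If $C=B$, then $j=0$. Otherwise $j\geq13$ by \eqref{eq:theta}.

ii) Suppose that $j\leq4f-1$, and put $e=E\cdot C$. From $G\cdot C\geq0$ we get $K\cdot C=e-f\leq\lfloor f/11\rfloor$. By \eqref{eq:adj} and \eqref{eq:proj},
$$-2-\lfloor f/11\rfloor\leq C^2\leq-f(5f+2)/11.$$
This fails for $f\geq2$. So $f=1$ and $e\leq1$. Also $C\neq\sigma$, since $\Theta\cdot\sigma=12$. As $\sigma$ is irreducible, $B\cdot C\geq-e$. If $e=0$, then \eqref{eq:theta} gives $j\geq13$. If $e=1$, then $G\cdot C=1$, so $C\cdot C_1=1$ and $j\geq13-11+9$. Both contradict $j\leq3$.
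\end{proof}

\begin{proposition}\label{prop:ten}
Let $Z$ be critical. If $Z$ is not extremal, then $\ah(Z)\geq3+\frac1{150}$. If $Z$ is extremal, then
$$\ah(Z)=3+\tfrac1{162},\qquad\alpha(mZ)=3m+1\ \text{ for }1\leq m\leq151,\qquad\alpha(152Z)=458.$$
\end{proposition}
\begin{proof}
If $Z$ is not extremal, the two lemmas provide a nef class, $\Theta$ or $\Theta-4F$, of degree at most $150$ and with intersection number $1$ with $K$. So \eqref{eq:nef} applies.

Let $Z$ be extremal. Then \eqref{eq:nef} gives $\ah(Z)\geq3+\frac1{162}$, and hence $\alpha(mZ)\geq3m+1$ for all $m$. Since $(H-152K)\cdot\Theta=10$, Lemma \ref{lem:theta} i) gives $\alpha(152Z)\geq458$. By \eqref{eq:theta} the curve $B$ has degree $4$. Comparing intersection numbers with the rational basis $\Theta,B,C_1,\dots,C_9$, we find that $H-162K\sim N$, where
$$N=3B+10C_1+24C_2+39C_3+55C_4+72C_5+87C_6+57C_7+28C_8+43C_9.$$
Hence $\ah(Z)=3+\frac1{162}$.

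It remains to show that $H-mK$ is effective for $1\leq m\leq151$. Subadditivity then gives $\alpha(152Z)\leq458$. Note that $N\geq39D$ and $N\geq G$.

\textbf{Case $149\leq m\leq151$.} We have $H-151K\sim N-G+F$ and $H-150K\sim N-G+E$, and both are effective. The class
$$13K+\lfloor13D\rfloor=\tfrac1{11}(\Theta-C_6-8C_7-4C_8-6C_9)$$
has square $0$, is orthogonal to $K$, and has intersection number $13$ with the nef class $\Theta$. So it is effective by Riemann--Roch, and so is $H-149K\sim N+13K$.

\textbf{Case $1\leq m\leq148$.} Put $s=m+\frac12$. We claim that $H-sK\equiv P+\Phi$, where $P^2>\frac54$ and $\Phi$ is an effective $\Q$-divisor supported on the two chains. For $m\geq123$ this follows from
$$H-sK\equiv\tfrac{162-s}{143}\,\Theta+\bigl(N-(162-s)D\bigr),$$
because $13.5^2/143>\frac54$. For $m\leq122$ put $\lambda=s/123\in[\frac1{82},1]$, and take
$$P=(1-\lambda)H+\tfrac{3\lambda}{11}\Theta,\qquad\Phi=\lambda(N-39D).$$
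Then $P^2=1+(950\lambda-844\lambda^2)/11$. This is concave in $\lambda$ and exceeds $2$ at both ends of the interval, which proves the claim.

We now round $\Phi$. Choose $u\in[0,1)$ uniformly at random, and replace every coefficient $\phi$ of $\Phi$ by $\lfloor\phi+u\rfloor$. This gives an integral divisor $J=\Phi+\xi\geq0$, where $\xi$ has mean zero. The quadratic form $-\xi^2$ is a sum of $14$ squares. Eight are squares of differences of adjacent coefficients. The other six are squares of single coefficients, one for each end of a chain and one for each $(-3)$-curve. Each of these $14$ quantities has mean zero and takes its values in an interval of length $1$, so its mean square is at most $\frac14$. Since
$$\chi(H-mK-J)=\tfrac98+\tfrac12(P-\xi)^2,$$
the mean of this Euler characteristic is at least $\frac98+\frac12P^2-\frac{14}8>0$. Fix $J$ for which it is positive. The class $K-(H-mK-J)$ has intersection number $m-161<0$ with $\Theta$, so it is not effective. Hence $H-mK-J$ is effective, and so is $H-mK$.
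\end{proof}

\begin{remark}
If $Z$ is extremal, contracting the two chains gives a rational surface of Picard number $1$ with ample canonical class of square $1/143$. Rational surfaces of this kind with two cyclic singularities were constructed by Koll\'ar and by Hwang and Keum, see \cite{HK}. On our surface the class of a line is $162$ times the canonical class, and the first non-zero plurigenus is the eleventh. This accounts for the number $151=162-11$.
\end{remark}

\section{Differences equal $3$}
We can now prove the results announced in the Introduction.

\begin{theorem}\label{thm:gap}
If $\ah(Z)\leq3+\frac1{152}$, then $Z$ is tame or extremal. In the second case $Z$ has ten points and $\ah(Z)=\frac{487}{162}$.
\end{theorem}
\begin{proof}
If $Z$ is not tame, it is critical by Propositions \ref{prop:nine} and \ref{prop:halphen}. Now apply Proposition \ref{prop:ten}.
\end{proof}

\begin{theorem}\label{thm:three}
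If $\alpha_{2,1}(Z)=\dots=\alpha_{152,151}(Z)=3$, then $\alpha(Z)=3$.
\end{theorem}
\begin{proof}
Write $\alpha(mZ)=3m+c$ for $1\leq m\leq152$. From $\alpha(2Z)\leq2\alpha(Z)$ we get $c\geq0$. Suppose that $c\geq1$, so that $Z$ is not tame. By \eqref{eq:EV},
$$\frac{c+4}2\leq\ah(Z)\leq3+\frac c{152}.$$
Hence $c\leq2$ and $\ah(Z)\leq3+\frac1{76}$. Lemma \ref{lem:quartic} gives $c=1$. Then $Z$ is extremal by Theorem \ref{thm:gap}, and $\alpha(152Z)=458$ by Proposition \ref{prop:ten}. But $c=1$ means that $\alpha(152Z)=457$.
\end{proof}

For runs which do not start at the beginning of the sequence we obtain the following. Here the constant is not claimed to be optimal.

\begin{corollary}\label{cor:anywhere}
If $\alpha_{m+k,m}(Z)\leq3k$ for some $m\geq1$ and $k\geq326$, then $\alpha(nZ)\leq3n$ for some $n\leq11$.
\end{corollary}
\begin{proof}
We argue as in \cite[Section 2]{DST2}. By \eqref{eq:EV},
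$$(m+k)\,\ah(Z)\leq\alpha(mZ)+3k\leq(m+1)\,\ah(Z)+3k-1.$$
So $\ah(Z)\leq3+\frac2{k-1}<3+\frac1{162}$, and Theorem \ref{thm:gap} applies.
\end{proof}

Both sharpness statements come from one construction. Let $W$ consist of nine distinct points $P_i$, $i\in\{-4,-3,-2,-1,0,1,2,3,5\}$, on an irreducible cubic $\Gamma$. Assume that the following triples lie on lines:
\begin{equation}\label{eq:lines}
\begin{array}{llll}
C_2:\{-1,0,1\}, & C_3:\{-3,-2,5\}, & C_4:\{-4,1,3\}, & C_5:\{-2,0,2\},\\
C_6:\{-4,-1,5\}, & C_7:\{-3,1,2\}, & C_8:\{-2,-1,3\}, & C_9:\{-3,0,3\}.
\end{array}
\end{equation}
By B\'ezout's theorem the $P_i$ are smooth points of $\Gamma$. In $\Pic^0\Gamma$ put $p_i=P_i-P_0$ and $\eta=H|_\Gamma-3P_0$. The lines $C_2,C_5,C_9$ give $p_{-i}=\eta-p_i$ for $i=1,2,3$. Then $C_7$ gives $p_3=p_1+p_2$, the line $C_8$ gives $\eta=0$, and $C_3,C_4,C_6$ give $p_2=2p_1$. So $p_i=iu$ for all $i$, where $u=p_1$, and $-K_W$ restricts to $-u$ on $\Gamma$.

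If $u$ has finite order $n$, then $X_W$ is a Halphen surface of index $n$ \cite[Proposition 2.2]{CD}. The lines \eqref{eq:lines} form an $\mathsf E_8$ configuration on it. They therefore lie in a fibre of type $II^*$, numbered as in \eqref{eq:fibre}, with $\deg C_1=3n-29$. The point $O=C_5\cap C_6$ is not in $W$.

\begin{example}\label{ex:twelve}
Let $w^3=w+1$. The ten points
$$\begin{array}{lll}
P_1=(1:0:0), & P_3=(0:1:0), & P_5=(0:0:1),\\
P_{-4}=(w:1:0), & P_{-3}=(1:1:1), & P_{-2}=(w^2:w^2:1),\\
P_{-1}=(w^2:w:1), & P_0=(1:w:1), & P_2=(w^{-3}:1:1),\\
O=(w^5:w^4:1) & &
\end{array}$$
form an extremal set $Z$. Thus $\ah(Z)=487/162$ and
$$\alpha_{2,1}(Z)=\dots=\alpha_{151,150}(Z)=3,\qquad\text{but}\qquad\alpha(Z)=4.$$
\end{example}
\begin{proof}
The incidences below follow by substitution, using $w^3=w+1$ and its consequence $w^5=w^4+1$. The lines $C_2,\dots,C_9$ are, in this order,
$$y=wz,\quad x=y,\quad z=0,\quad x+wz=w^2y,\quad x=wy,\quad y=z,\quad x=w^2z,\quad x=z,$$
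and $O=C_5\cap C_6$. The nine points $P_i$ lie on the cubic
$$\Gamma:\quad(w^2x+z)(y^2+wxz)=y\bigl(wx^2+(1+2w^2)xz+w^{-2}z^2\bigr).$$
This cubic is irreducible. Indeed, $y$ and $z$ are not factors, and for $z=1$ the equation is quadratic in $y$ with coprime coefficients. Setting $x=-w^{-2}$ shows that a linear factor would have the form $y-c(w^2x+1)$ with $c\neq0$. Substituting it and comparing the lowest and the highest coefficients gives $c=w^{-2}=w^{-3}$, which is absurd.

The point $(0:w^{-2}:1)$ of $\Gamma$ lies on the lines $P_{-3}P_{-1}$ and $P_3P_5$. Hence $4u=-8u$. As $u$ has at least nine distinct multiples, its order is $12$. So $Z$ is critical and $\deg C_1=7$.

Finally, consider the quartic
$$y^2(x-z)(x-w^2z)=w^8xz(x-y)(y-wz).$$
It is double at $P_1,P_3,P_5$ and passes through $P_{-3},P_{-2},P_{-1},P_0,P_2$. The class of quartics with these multiplicities satisfies \eqref{eq:sigma}, so this quartic is the curve $\sigma$. At $O$ both sides of its equation equal $w^{15}$. Thus $O\in\sigma$, and $Z$ is extremal.
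\end{proof}

\begin{example}\label{ex:eleven}
Let $\Gamma$ be a smooth cubic with a flex as origin, let $u$ be a point of order $11$, and put $P_i=iu$. Then $Z=W\cup\{O\}$ has $\alpha(11Z)\leq33$, and $\alpha(mZ)>3m$ for $1\leq m\leq10$.
\end{example}
\begin{proof}
The strict transform $G$ of the fibre of type $II^*$ belongs to $|-11K_Z|$, and its support is negative definite. So any $C\in|-mK_Z|$ satisfies $11C=mG$. Since $C_1$ has coefficient $1$ in $G$, the number $m$ is divisible by $11$.
\end{proof}

\end{document}
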